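\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{Linear universal point sets for planar graphs of bounded pathwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
For all $n,p\in\mathbb{N}$, we construct a set of $2^{O(p)}n$ points in the plane on which every $n$-vertex planar graph of pathwidth at most $p$ can be drawn with noncrossing straight-line edges. Hence every class of planar graphs that excludes a fixed forest as a minor has universal point sets of linear size. The best previous bound for these classes was $n\log^{O(1)}n$. A single sequence of self-similar point sets serves all values of $p$.
\end{abstract}

\section{Introduction}

In a \emph{straight-line embedding} of a graph, the vertices are distinct points in the plane and the edges are noncrossing segments. A point set is \emph{$n$-universal} for a class of planar graphs if each $n$-vertex graph in the class has a straight-line embedding with all vertices in the set. The basic question about such sets is whether $O(n)$ points suffice. A positive answer has been published for only a few classes. We give one for all planar graphs of bounded pathwidth.

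\begin{theorem}\label{thm:main}
There is a constant $C$ such that, for all integers $n,p\geq 1$, some set of at most $C^p n$ points is $n$-universal for the planar graphs of pathwidth at most $p$.
\end{theorem}

A \emph{path decomposition} of a graph is a sequence of vertex sets, called \emph{bags}, such that each vertex lies in a nonempty interval of bags and each edge has both ends in some bag. The \emph{pathwidth} is the least possible size of a largest bag, minus one. A class has bounded pathwidth if and only if it excludes some forest as a minor~\cite{RS83}. Examples include the classes of bounded bandwidth, cutwidth or treedepth. Theorem~\ref{thm:main} gives the optimal order of growth in $n$ for every such class of planar graphs. It does not settle the question for all planar graphs, or for planar 3-trees of unbounded pathwidth.

\paragraph{Related previous work.}
The grid embeddings of de~Fraysseix, Pach and Pollack~\cite{FPP90} and Schnyder~\cite{Sch90} give universal sets of size $O(n^2)$ for all planar graphs. Bannister, Cheng, Devanny and Eppstein~\cite{BCDE14} reduced the problem to finding a short permutation that contains all 213-avoiding permutations of a given length, and obtained $n^2/4-\Theta(n)$ points. With the same reduction, Gordon~\cite{Gor26} recently lowered the bound to $n\exp(O(\sqrt{\log n}))$. In the other direction, Scheucher, Schrezenmaier and Steiner~\cite{SSS20} proved that $(1.293-o(1))n$ points are necessary.

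The first subquadratic bound for planar 3-trees, $O(n^{3/2}\log n)$, is due to Fulek and T\'oth~\cite{FT15}. Sets of size $O(n\log n)$ are known for simply nested graphs~\cite{BCDE14} and for 2-outerplanar graphs~\cite{ABD+18}. As for linear bounds, any $n$ points in general position are $n$-universal for outerplanar graphs~\cite{GMPP91}. Felsner, Schrezenmaier, Schr\"oder and Steiner~\cite{FSSS23} showed that $2n-2$ points suffice for subgraphs of plane graphs with a one-sided Hamiltonian cycle, which include the bipartite and the subcubic planar graphs.

The result closest to ours is the bound $n\log^{O(1)}n$ of Bannister et al.~\cite{BCDE14} for each fixed pathwidth. The two standard tools do not lead to a linear bound. Nested triangles have bounded pathwidth, yet need a grid of quadratic size~\cite{DLT84,FP07}. A permutation that contains all 213-avoiding permutations of length $n$ has length $\Omega(n\log n)$~\cite{BCDE14}.

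The point sets of~\cite{FT15,BCDE14,Gor26} are stretched in one fixed direction. Ours is assembled from flattened copies of a smaller set, tilted in several directions at every scale. Recursive constructions of this kind, and the relation of lying above all lines spanned by a set, go back to Erd\H{o}s and Szekeres~\cite{ES35} and Horton~\cite{Hor83}. We also split a triangulation along three disjoint paths to its outer vertices, as is familiar from Schnyder's work~\cite{Sch90}. To reduce the problem to triangulations, we use the following result.

\begin{theorem}[Biedl~\cite{Bie15}]\label{thm:biedl}
Every simple planar graph with at least three vertices and pathwidth $p$ can be extended, by adding edges, to a simple planar triangulation of pathwidth at most $16p+3$.
\end{theorem}

\paragraph{Organization.}
Section~\ref{sec:basic} describes several ways to decompose a triangulation into smaller ones. Section~\ref{sec:points} constructs a point set with a geometric counterpart for each of them. Section~\ref{sec:alg} shows that a bounded number of decomposition steps lowers the pathwidth, and proves Theorem~\ref{thm:main}.

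\section{Basic Properties of Triangulations}\label{sec:basic}

A \emph{triangulation} is a simple graph with at least three vertices, embedded in the oriented sphere so that every face is a triangle. We write faces as counterclockwise triples. A vertex set is \emph{connected} if it induces a connected subgraph. A triangulation with at least four vertices is 3-connected, the neighbors of each vertex form a cycle, and the vertices not on a given face form a connected set.

\paragraph{Lenses.}
A \emph{lens} $M$ is a triangulation with two adjacent vertices $N$ and $S$, its \emph{north} and \emph{south poles}. The two faces on the edge $NS$ are the \emph{left end face} $(N,S,W)$ and the \emph{right end face} $(S,N,E)$. We call $W$ the \emph{left apex} and $E$ the \emph{right apex}. They coincide only if $M$ is a triangle. The \emph{reversal} of $M$ is obtained by exchanging the names of the poles, which also exchanges the apexes.

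The \emph{core} $K(M)$ consists of all vertices except the poles, and the \emph{interior} is $I(M)=K(M)\setminus\{W\}$. The core is connected, and the interior is connected or empty. The \emph{width} of $M$ is the least $q$ such that the graph induced by $I(M)$ has a path decomposition with bags of size at most $q$. The width is $0$ exactly when $I(M)=\emptyset$.

We call $W$, $S$ and $N$ the \emph{corners} of $M$. If $I(M)\neq\emptyset$, then the faces with exactly two corners are
\[
(W,S,z_{WS}),\qquad (S,N,z_{SN}),\qquad (N,W,z_{NW}).
\]
The interior vertices $z_{WS}$, $z_{SN}=E$ and $z_{NW}$ are the \emph{side vertices} of $M$. They need not be distinct.

A \emph{cross vertex} is a common neighbor $a$ of the poles. The triangle $NSa$ cuts $M$ into two lenses with poles $N$ and $S$: a left part with right apex $a$, and a right part with left apex $a$. The \emph{wings} of $M$ at $a$ are the right part and the reversal of the left part. Both wings have left apex $a$, and their interiors partition $K(M)\setminus\{a\}$. A lens and its reversal have the same wings at $a$.

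\subsection{Contracting Connected Sets}

A \emph{trisection} of a triangulation is a partition of its vertices into three connected classes, any two of which are joined by an edge. A face is \emph{trichromatic} if it meets all three classes. A class $Y$ is \emph{smooth} if, for every $v\in Y$ and each other class $P$, the neighbors of $v$ in $P$ are consecutive in the cyclic order around $v$.

\begin{lemma}\label{lem:contract}
Every trisection $(Y,P,P')$ has exactly two trichromatic faces. If $Y$ is smooth, then contracting each of $P$ and $P'$ to a vertex, deleting loops and merging parallel edges produces a triangulation. Its faces correspond, with their orientations, to the two trichromatic faces and the faces with at least two vertices in $Y$.
\end{lemma}
\begin{proof}
Each class and its complement are connected, so the edges leaving a class form a cycle in the dual graph. The union of the three dual cycles is a connected plane graph with three faces. Its vertices of degree three are the trichromatic faces, and its other vertices have degree two. By Euler's formula there are two vertices of degree three, and they are joined by three paths, one for each pair of classes.

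Now contract $P$ and $P'$. Faces inside $P$ or inside $P'$ disappear. The other nontrichromatic faces with two vertices in $P$, or two in $P'$, become digons. The edges between $P$ and $P'$ form a single sequence separated by digons. By smoothness, so do the edges between any $v\in Y$ and $P$, and those between $v$ and $P'$. Collapsing the digons therefore leaves a simple graph with the stated faces.
\end{proof}

Suppose that $v$ lies in a class $Y$ and that its neighbors in another class $P$ are not consecutive. A \emph{move at $v$} transfers to $P$ a component of $Y\setminus\{v\}$ that has a neighbor in $P$ and none in the third class. No vertex of a trichromatic face is transferred by a move, since it has neighbors in both other classes. Hence a move produces a trisection with the same trichromatic faces.

\begin{lemma}\label{lem:smooth}
Every trisection can be transformed by finitely many moves into one whose three classes are smooth.
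\end{lemma}
\begin{proof}
For a vertex $v$ and a class $P$ not containing $v$, let $r(v,P)$ be the number of maximal runs of neighbors in $P$ around $v$. We show that, unless it is zero, the sum of $\max\{0,r(v,P)-1\}$ over all pairs $(v,P)$ can be decreased by a move.

Let $v\in Y$ with $r(v,P)\geq 2$. Join two neighbors of $v$ from different runs by a path in $P$, and close this path through $v$ to a cycle. Each side of the cycle contains a gap between two runs around $v$. The third class is connected and disjoint from the cycle, so it avoids one side. A gap on that side is a path in $Y\setminus\{v\}$. Let $Z$ be the component of $Y\setminus\{v\}$ that contains it. Then $Z$ has a neighbor in $P$ and none in the third class. Transfer $Z$ to $P$.

This decreases $r(v,P)$. A vertex of $Z$ now has no neighbor outside its own class except possibly $v$, so it contributes nothing to the sum. The only other vertices affected are the neighbors $u\in P$ of $Z$. Around such a vertex $u$, a run of $Y$ could be split only by a sequence of vertices of $Z$ that has a vertex of $Y\setminus Z$ at each end. Consecutive neighbors of $u$ are adjacent, so both ends would be $v$. Since $v$ occurs only once around $u$, no run is split.
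\end{proof}

\subsection{Three Decompositions of a Lens}

Each decomposition below produces lenses whose cores or interiors are sets of vertices of the original lens. These sets induce the same subgraphs before and after the decomposition.

\paragraph{Splitting at a face.}
Let $I(M)\neq\emptyset$, and let $f$ be a face other than the left end face. By Menger's theorem, three disjoint paths join the corners to the vertices of $f$. Extend them to a trisection by repeatedly adding an unassigned vertex to the class of a neighbor, and apply Lemma~\ref{lem:smooth}. We obtain smooth classes $V_W\ni W$, $V_S\ni S$ and $V_N\ni N$ whose trichromatic faces are $f$ and the left end face.

For each corner $X$, let $M_X$ be obtained by contracting each of the two classes other than $V_X$ onto its corner. By Lemma~\ref{lem:contract}, $M_X$ is a lens with corners $W,S,N$ and interior $I_X=V_X\setminus\{X\}$. Let $f_X$ be the vertex of $f$ in $V_X$. The face $f$ becomes the right end face of $M_W$, so $f=(f_W,f_S,f_N)$. If $I_X\neq\emptyset$, then $f_X\in I_X$ is a side vertex of $M_X$. More precisely,
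\begin{equation}\label{eq:sides}
f_W=z_{SN}\text{ in }M_W,\qquad f_S=z_{NW}\text{ in }M_S,\qquad f_N=z_{WS}\text{ in }M_N .
\end{equation}

\paragraph{Folding.}
Let $I(M)\neq\emptyset$. The triangles $WwN$, where $w$ is an interior vertex adjacent to both $W$ and $N$, bound nested disks that avoid $S$. Choose $w$ with the largest disk. The part of $M$ in this disk is a lens $L$ with north pole $N$, south pole $w$ and left apex $W$. After $I(L)$ is deleted from $M$, the only common neighbors of $W$ and $N$ are $w$ and $S$. Contracting the edge $WN$ onto $N$ then produces a lens $M'$ with core $I(M)\setminus I(L)$. Its left apex is $z_{WS}$ and its right apex is $z_{SN}$. We call $(L,M')$ the \emph{north fold} of $M$.

The \emph{south fold} is defined in the same way from the edge $WS$. There $L$ has north pole $w$ and south pole $S$, and the apexes of $M'$ are $z_{NW}$ and $z_{SN}$. In both folds, $w$ belongs to $K(M')$ and is adjacent to the right apex of $L$.

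\paragraph{Slicing.}
The triangles spanned by the poles and the cross vertices are nested. Let $a_1,\dots,a_k$ be the cross vertices in this order, from the left apex to the right apex. This is the only decomposition with an unbounded number of parts.

\begin{lemma}\label{lem:slice}
The core of $M$ has a partition into sets $U_1,\dots,U_k$ with $a_i\in U_i$ and the following properties.
\begin{enumerate}
\item[(a)] Every edge within the core has its ends in one set or in two consecutive sets.
\item[(b)] Contracting $\{N\}\cup\bigcup_{j>i}U_j$ onto $N$ and $\{S\}\cup\bigcup_{j<i}U_j$ onto $S$ produces a lens $M_i$ with core $U_i$. Its non-end faces correspond to the faces of $M$ with at least two vertices in $U_i$.
\item[(c)] Every non-end face of $M$ without two vertices in a common set has the form $(u,v,N)$ or $(v,u,S)$, with $u\in U_i$ and $v\in U_{i+1}$ for some $i$.
\item[(d)] For each wing of $M_i$ at $a_i$, the core of $M$ contains a path from $a_1$ to $a_k$ that avoids the interior of the wing.
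\end{enumerate}
\end{lemma}
\begin{proof}
For $1\le i<k$, let $Q_i$ be the part of $M$ inside the counterclockwise cycle $a_i,S,a_{i+1},N$. Every non-end face lies in some $Q_i$. Add a new vertex $z$ outside $Q_i$, adjacent to the four vertices of this cycle, to obtain a triangulation.

Consider two subsets of $Q_i$. The first consists of $S$ and its neighbors in $Q_i$ other than $a_{i+1}$. The second consists of $N$ and its neighbors in $Q_i$ other than $a_i$. They are connected, and they are disjoint because there is no cross vertex inside $Q_i$. Extend them to a partition of the vertices of $Q_i$ into connected sets $D_i^-\ni S$ and $D_i^+\ni N$. Apply Lemma~\ref{lem:smooth} to the trisection $(D_i^-,D_i^+,\{z\})$, keeping the names of the classes.

The class $\{z\}$ never changes. The vertices $N,S,a_i,a_{i+1}$ lie on trichromatic faces, so they are never transferred. A neighbor of $N$ in $D_i^+$ could therefore be transferred only by a move at $N$. No such move occurs, because $N$ has just one neighbor in each of the other classes. The same holds for $S$. Thus $a_i$ remains the only neighbor of $N$ in $D_i^-$, and $a_{i+1}$ remains the only neighbor of $S$ in $D_i^+$. In particular, the neighbors of $N$ in $D_i^+$ form a path, so $D_i^+\setminus\{N\}$ is connected. Likewise $D_i^-\setminus\{S\}$ is connected.

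With $D_0^+=D_k^-=\emptyset$, put
\[
U_i=(D_{i-1}^+\setminus\{N\})\cup\{a_i\}\cup(D_i^-\setminus\{S\}).
\]
These sets are connected, partition the core, and satisfy (a). The set $U_i$ and the two sets in (b) form a trisection of $M$. A vertex of $U_i$ has its neighbors in the class of $N$ among $D_i^+\cup\{N\}$, and its neighbors in the class of $S$ among $D_{i-1}^-\cup\{S\}$. So the smoothness of $D_i^-$ and $D_{i-1}^+$ implies that $U_i$ is smooth, and Lemma~\ref{lem:contract} gives (b).

A face as in (c) consists of a pole, a vertex of some $U_i$ and a vertex of $U_{i+1}$. If the pole is $N$, it is the face of $Q_i$ on the edge $Na_i$, which has the form $(a_i,v,N)$. If the pole is $S$, it is the face of $Q_i$ on the edge $Sa_{i+1}$, which has the form $(a_{i+1},u,S)$.

The wings of $M_i$ at $a_i$ have interiors $D_i^-\setminus\{S,a_i\}$ and $D_{i-1}^+\setminus\{N,a_i\}$. The neighbors of $N$ in $K(M)$ form a path from $a_1$ to $a_k$ that avoids the first set. The neighbors of $S$ form such a path that avoids the second. This proves (d).
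\end{proof}

\section{Construction of a Point Set}\label{sec:points}

Put $B=31$. We construct sets $P_0,P_1,\dots$ with $|P_h|=B^h$, each having distinct $x$-coordinates. We write $x(u)$ and $y(u)$ for the coordinates of a point $u$.

\paragraph{Points at infinity.}
A triple of points is \emph{positive} if it spans a nondegenerate counterclockwise triangle. We also use the letters $N$, $S$ and $W$ for the points at infinity in the upward, downward and leftward directions. A triple with one such point is positive if, up to a cyclic shift, it is
\begin{equation}\label{eq:positive}
(u,v,N)\text{ with }x(u)<x(v),\qquad
(u,v,S)\text{ with }x(u)>x(v),\qquad
(u,v,W)\text{ with }y(u)<y(v).
\end{equation}

Let $Q$ be a finite set with distinct $x$-coordinates. A point $p$ is \emph{north} of $Q$ if it lies strictly above every line through two points of $Q$. It is \emph{south} of $Q$ if it lies strictly below every such line. It is \emph{west} of $Q$ if it lies strictly to the left of all points of $Q$ and $(u,v,p)$ is positive for all $u,v\in Q$ with $y(u)<y(v)$. It is \emph{east} of $Q$ if $-p$ is west of $-Q$. A set is north (south, west, east) of $Q$ if each of its points is.

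Thus a point north, south or west of $Q$ can replace $N$, $S$ or $W$, respectively, in every positive triple~\eqref{eq:positive} with $u,v\in Q$. These conditions on $p$ are open. Each of them holds once $p$ has been translated far enough in the corresponding direction.

\paragraph{Copies.}
A \emph{copy} of $Q$ is its image under a map
\[
(x,y)\mapsto(\alpha x+\beta,\ \gamma x+\delta y+\eta),\qquad \alpha\delta>0 .
\]
The copy is \emph{upright} if $\gamma=0$ and $\alpha>0$, and \emph{inverted} if $\gamma=0$ and $\alpha<0$. A map with $\alpha>0$ preserves positivity for triples of finite points and for triples with $N$ or $S$. If also $\gamma=0$, it does so for triples with $W$. A map with $\alpha<0$ is a map with $\alpha>0$ composed with a half-turn, and a half-turn exchanges the roles of $N$ and $S$.

A pair $(X,Y)$ of point sets is \emph{linked} if $X$ lies entirely to the left of $Y$, the set $Y$ is north of $X$, and the set $X$ is south of $Y$. This property passes to subsets. Under any of the above maps, the images of a linked pair are again linked when listed from left to right.

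\subsection{Properties of Gadgets}

The following arrangements will be used to join wings, to undo the two folds, and to undo a splitting.

\begin{lemma}\label{lem:gadgets}
Let $P$ be a finite set with distinct $x$-coordinates. There are four arrangements of copies of $P$ as follows. In each one, the copies have disjoint $x$-ranges and are listed from left to right.
\begin{enumerate}
\item[(G1)] An inverted copy $J^-$, a copy $J^0$ and an upright copy $J^+$, such that $J^0$ is east of $J^-$ and west of $J^+$.
\item[(G2)] An upright copy $F$ and a copy $F'$, such that every point of $F$ is higher than every point of $F'$, the set $F'$ is south of $F$, and $y$ increases strictly with $x$ on $F'$.
\item[(G3)] An upright copy $F$ and a copy $F'$, such that every point of $F$ is lower than every point of $F'$, the set $F'$ is north of $F$, and $y$ decreases strictly with $x$ on $F'$.
\item[(G4)] Upright copies $A_W,A_N,A_S,A_N'$ with these properties. Every point of $A_W$ is higher than all points of $A_S$ and lower than all points of $A_N\cup A_N'$. The set $A_N\cup A_N'$ is north of $A_W$ and north of $A_S$. The set $A_S$ is south of each of the other three copies. The set $A_W$ is west of $A_N\cup A_S\cup A_N'$.
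\end{enumerate}
\end{lemma}
\begin{proof}
For (G1), take $J^0=P$, translate $-P$ far to the left, and translate $P$ far to the right. For (G2), shear $P$ until all slopes between its points are positive, and call the result $F'$. Place a translate $F$ of $P$ to the left of $F'$ and move it far up. For (G3), make the slopes negative and move $F$ far down.

For (G4), take $A_S=P$. Place translates $A_N$ and $A_N'$ on its two sides and move them far up. Choose a horizontal line with $A_S$ strictly below it and $A_N\cup A_N'$ strictly above it. Choose a point $p$ on this line that is west of $A_N\cup A_S\cup A_N'$. Let $A_W$ be the image of $P$ under $(x,y)\mapsto p+(\varepsilon x,\varepsilon^2y)$. As $\varepsilon\to0$, the points of $A_W$ tend to $p$ and the lines they span tend to the horizontal line. So all conditions hold for small $\varepsilon>0$.
\end{proof}

\subsection{Properties of the Recursive Set}

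\begin{lemma}\label{lem:set}
There are sets $P_0,P_1,\dots$, with $P_0$ a single point, such that for every $h\geq1$ the set $P_h$ is the union of $B$ copies of $P_{h-1}$, and the following hold. Any two consecutive copies, from left to right, form a linked pair. The copies include the arrangements (G1)--(G4).
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:gadgets} to $P_{h-1}$ and translate the four arrangements horizontally until their $x$-ranges are disjoint. This gives $11$ copies. We insert two more copies into each of the $10$ gaps, for a total of $31$.

Let $X$ and $Y$ be consecutive copies, with $X$ on the left. In the vertical strip between them, choose a point $p_1$ north of $X$, and to its right a point $p_2$ south of $Y$. Let $\ell_i$ be the line of slope $-\sigma$ through $p_i$. For large $\sigma$, the set $X$ is below $\ell_1$ and $p_2$ is above $\ell_1$, while $p_1$ is below $\ell_2$ and $Y$ is above $\ell_2$. Let $H_i$ be the image of $P_{h-1}$ under
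\[
(x,y)\mapsto p_i+(\varepsilon x,\ -\sigma\varepsilon x+\varepsilon^2y).
\]
As $\varepsilon\to0$, the points of $H_i$ tend to $p_i$ and the lines they span tend to $\ell_i$. Hence $(X,H_1)$, $(H_1,H_2)$ and $(H_2,Y)$ are linked for small $\varepsilon>0$.
\end{proof}

Every one of the $B$ copies takes part in the linked sequence, including those that belong to gadgets. This is why pieces of very different sizes can be packed with a loss that does not depend on $h$.

\begin{lemma}\label{lem:pack}
Let $X$ be a copy of $P_h$, and let $j_1,\dots,j_k\geq0$ be integers with $2\sum_iB^{j_i}\leq B^h$. Then there are subsets $X_1,\dots,X_k$ of $X$ such that $X_i$ is a copy of $P_{j_i}$ and each pair $(X_i,X_{i+1})$ is linked.
\end{lemma}
\begin{proof}
Cut the left-to-right order of $X$ into intervals of $B^j$ points, called \emph{blocks of level $j$}. Each is a copy of $P_j$, and any two blocks are nested or disjoint. If one block ends immediately before another begins, then they lie in consecutive sub-blocks of the smallest block containing both. So they are linked.

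Let $X_1$ be the first block of level $j_1$. Let $X_{i+1}$ be the first block of level $j_{i+1}$ that lies entirely to the right of $X_i$. This step passes fewer than $2B^{j_{i+1}}$ points, so all the blocks exist. The block $Z$ of level $j_{i+1}$ immediately before $X_{i+1}$ contains the last point of $X_i$. Hence $X_i\cup Z$ is a block that ends immediately before $X_{i+1}$, and $(X_i,X_{i+1})$ is linked.
\end{proof}

\section{Embedding Algorithm}\label{sec:alg}

\paragraph{Overview.}
We draw a lens with its poles at the points at infinity $N$ and $S$, in one of two ways.
\begin{itemize}
\item A \emph{free drawing} on a set $X$ maps the core to $X$ so that every non-end face is positive.
\item An \emph{anchored drawing} on $X$ puts the left apex at the point at infinity $W$, and maps the interior to $X$ so that every face with at least two interior vertices is positive.
\end{itemize}
We do not require these maps to be injective, since injectivity will follow at the end from positivity.

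Let $c\geq1$. A lens $M$ is \emph{$c$-good} if it has an anchored drawing on $P_h$ whenever $B^h\geq c|I(M)|$. It then has one on every upright copy of such a set $P_h$. A lens with empty interior is $1$-good. A lens $M$ is \emph{$c$-free} if it has a free drawing on every copy of $P_h$ whenever $B^h\geq c|K(M)|$. Both properties are preserved when $c$ increases.

We first show that each decomposition of Section~\ref{sec:basic} costs only a constant factor in $c$. We then show that a fixed number of decompositions lowers the width.

\subsection{Assembling Drawings}

\begin{lemma}\label{lem:wings}
If both wings of $M$ at a cross vertex $a$ are $c$-good, then $M$ is $Bc$-free.
\end{lemma}
\begin{proof}
Let $B^h\geq Bc|K(M)|$. Both wings have anchored drawings on $P_{h-1}$. We use (G1) in $P_h$. Transfer the drawing of the right part to $J^+$, transfer the drawing of the reversed left part to $J^-$, and put $a$ at any point of $J^0$.

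Consider a non-end face in the right part. If it has two vertices in the interior of that part, it is positive because $J^0$ is west of $J^+$. Otherwise it is $(a,S,u)$ or $(N,a,u)$, and it is positive because $x(a)<x(u)$. After a half-turn, the same argument applies to the left part.

This gives a free drawing on $P_h$, and hence on every copy with $\alpha>0$. For a copy with $\alpha<0$, apply the result to the reversal of $M$, which has the same wings.
\end{proof}

\begin{lemma}\label{lem:chain}
In the setting of Lemma~\ref{lem:slice}, suppose that both wings of $M_i$ at $a_i$ are $c$-good for every $i$. Then $M$ is $2B^2c$-free.
\end{lemma}
\begin{proof}
Let $X$ be a copy of $P_h$ with $B^h\geq2B^2c|K(M)|$. Let $j_i$ be the least integer with $B^{j_i}\geq Bc|U_i|$. Then $B^{j_i}<B^2c|U_i|$, so Lemma~\ref{lem:pack} provides sets $X_1,\dots,X_k$. By Lemma~\ref{lem:wings}, each $M_i$ has a free drawing on $X_i$. Combine these drawings.

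A face with two vertices in $U_i$ corresponds to a positive face of $M_i$. If its third vertex is in $U_{i+1}$, this vertex replaces $N$ and lies north of $X_i$. If its third vertex is in $U_{i-1}$, this vertex replaces $S$ and lies south of $X_i$. So the face is positive. The faces in Lemma~\ref{lem:slice}(c) are positive because $X_i$ lies to the left of $X_{i+1}$.
\end{proof}

\begin{lemma}\label{lem:fold}
Let $(L,M')$ be a fold of $M$. If $L$ is $c$-good and $M'$ is $c$-free, then $M$ is $Bc$-good.
\end{lemma}
\begin{proof}
Let $B^h\geq Bc|I(M)|$. For the north fold, use (G2) in $P_h$. Take an anchored drawing of $L$ on $F$ and a free drawing of $M'$ on $F'$. We check the faces with at least two vertices in $I(M)$.

A face with two vertices in $I(L)$ is positive, since $w$ lies in $F'$, which is south of $F$. The other relevant faces of $L$ are $(W,w,u)$ and $(w,N,u)$ with $u\in I(L)$. They are positive because $y(w)<y(u)$ and $x(u)<x(w)$. Every remaining face corresponds to a non-end face of $M'$, possibly with $W$ in place of $N$. If $(u,v,N)$ is positive in the drawing of $M'$, then $x(u)<x(v)$. Hence $y(u)<y(v)$, and $(u,v,W)$ is positive too.

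For the south fold, use (G3). Now $w$ replaces the north pole of $L$ and lies north of $F$. The faces $(S,w,u)$ and $(w,W,u)$ are positive because $x(u)<x(w)$ and $y(u)<y(w)$. If $(u,v,S)$ is positive in the drawing of $M'$, then $x(u)>x(v)$. Hence $y(u)<y(v)$, and $(u,v,W)$ is positive.
\end{proof}

\begin{lemma}\label{lem:split}
Split $M$ at a face $f$. If $M_W$, $M_S$ and $M_N$ are $c$-good, then $M$ is $Bc$-good.
\end{lemma}
\begin{proof}
Let $B^h\geq Bc|I(M)|$, and use (G4) in $P_h$. Take anchored drawings of $M_W$ on $A_W$ and of $M_S$ on $A_S$. Take an anchored drawing of $M_N$ on $A_N$ if the right apex $E$ of $M$ lies in $V_S$, and on $A_N'$ otherwise.

A face with two vertices in one set $I_X$ corresponds to a positive face of $M_X$. If its third vertex lies in another set $I_{X'}$, this vertex replaces the corner $X'$. The north, south and west conditions in (G4) show that the face stays positive.

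Next consider $f=(f_W,f_S,f_N)$. If it contains no corner, it is positive because $y(f_S)<y(f_N)$ and $A_W$ is west of the union of the other three copies. If it contains exactly one corner, it is positive by~\eqref{eq:positive}, since $A_S$ is lower than $A_N\cup A_N'$ and $A_W$ is the leftmost copy.

Any other face with two interior vertices consists of a corner $X$, a vertex $u\in I_X$, and a vertex $v\in I_{X'}$ with $X'\neq X$. It corresponds to one of the faces $(W,S,u)$, $(S,N,u)$, $(N,W,u)$ of $M_X$, with $v$ in place of $X'$. There are six possibilities.
\[
\begin{array}{cccc}
\text{face} & u\in & v\in & \text{positive if}\\ \hline
(W,v,u) & I_W & I_S & y(v)<y(u)\\
(v,W,u) & I_W & I_N & y(u)<y(v)\\
(v,S,u) & I_S & I_W & x(v)<x(u)\\
(N,v,u) & I_N & I_W & x(v)<x(u)\\
(v,N,u) & I_N & I_S & x(u)<x(v)\\
(S,v,u) & I_S & I_N & x(u)<x(v)
\end{array}
\]
The first four inequalities hold by (G4). In the fifth case, $N$ has a neighbor in $I_S$. Its neighbors in $V_S$ are consecutive and include $S$, which lies between $W$ and $E$ in the cyclic order around $N$. Hence $E\in V_S$, and $I_N$ was placed on $A_N$, to the left of $A_S$. In the sixth case, the same argument at $S$ gives $E\in V_N$, so $I_N$ was placed on $A_N'$, to the right of $A_S$.
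\end{proof}

\subsection{Reducing the Width}

\begin{proposition}\label{prop:width}
Every lens of width at most $q$ is $(2B^7)^q$-good.
\end{proposition}

We use induction on $q$. The case $q=0$ is trivial. Let $q\geq1$ and $c=(2B^7)^{q-1}$, and let $M_0$ be a lens of width at most $q$ with nonempty interior $I_0$. Let $G_0$ be the connected graph induced by $I_0$. Fix a path decomposition of $G_0$ with nonempty bags of size at most $q$. Choose a vertex $s$ in the first bag and a vertex $t$ in the last bag.

All lenses obtained from $M_0$ below have interiors that induce subgraphs of $G_0$. Every path from $s$ to $t$ meets every bag. So if such a path avoids the interior of a lens, that lens has width at most $q-1$ and is $c$-good by induction. Our aim is to decompose $M_0$ into lenses of this kind.

\paragraph{Invariants.}
Let $Y\subseteq I_0$ and $r\in\{s,t\}$. A vertex $u\in Y$ is an \emph{entry of $Y$ for $r$} if some path in $G_0$ from $r$ to $u$ meets $Y$ only in $u$. Every nonempty set $Y$ has entries for both $s$ and $t$. Concatenating paths gives two rules for a subset $Y'\subseteq Y$.
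\begin{enumerate}
\item[(R1)] Suppose that $u$ is an entry of $Y$ for $r$, and that some path in $Y$ from $u$ to $u'$ meets $Y'$ exactly in $u'$. Then $u'$ is an entry of $Y'$ for $r$. The path may have length zero.
\item[(R2)] Suppose that an entry of $Y$ for $s$ and an entry of $Y$ for $t$ are joined by a path in $Y\setminus Y'$. Then some path from $s$ to $t$ avoids $Y'$, so a lens with interior $Y'$ is $c$-good.
\end{enumerate}
An entry of a lens means an entry of its interior. Lenses with empty interior are $1$-good, and we ignore them. For the others, the algorithm establishes the following conditions in turn.
\begin{enumerate}
\item[$C_1$] Some side vertex is an entry for $s$.
\item[$C_2$] The right apex $z_{SN}$ is an entry for $s$.
\item[$C_3$] One of the sets $\{z_{SN},z_{WS}\}$ and $\{z_{SN},z_{NW}\}$ contains both an entry for $s$ and an entry for $t$.
\end{enumerate}

\paragraph{Step 1: establishing $C_1$.}
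Split $M_0$ at a face $f$ that contains $s$. For each of the three resulting lenses $M_X$, the vertex $f_X$ is equal or adjacent to $s$. Moreover, $s\in I_X$ only if $s=f_X$. So $f_X$ is an entry for $s$, and it is a side vertex by~\eqref{eq:sides}.

\paragraph{Step 2: from $C_1$ to $C_2$.}
Let $M$ satisfy $C_1$, with a side vertex $u$ as an entry for $s$. If $u=z_{SN}$, nothing needs to be done. Otherwise take the north fold if $u=z_{WS}$, and the south fold if $u=z_{NW}$. We obtain lenses $L$ and $M'$, and $u$ is the left apex of $M'$.

The core of $M'$ is connected, is disjoint from $I(L)$, and contains both $u$ and $w$. Since $w$ is adjacent to the right apex of $L$, rule (R1) shows that $L$ satisfies $C_2$.

Now pass to the wings of $M'$ at its right apex. One of them is a triangle. The other is the reversal of $M'$, whose right apex is $u$. If its interior is nonempty, then it contains $u$, and this wing satisfies $C_2$ by (R1).

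\paragraph{Step 3: from $C_2$ to $C_3$.}
Let $M$ satisfy $C_2$, with right apex $u$. Let $v$ be an entry of $M$ for $t$, and split $M$ at a face $f$ that contains $v$. Consider a resulting lens $M_X$. As in Step~1, the vertex $f_X$ is an entry of $M_X$ for $t$.

If $u\in I_X$, then $(S,N,u)$ is also a face of $M_X$. So $u$ is the right apex of $M_X$ and is an entry for $s$. Otherwise $u\in I_{X'}$ for some $X'\neq X$. The set $I_{X'}$ is connected and contains $f_{X'}$, which is adjacent to $f_X$. By (R1), the vertex $f_X$ is then an entry for $s$ as well.

In both cases, the right apex of $M_X$ and the side vertex $f_X$ include entries for $s$ and $t$. So $M_X$ satisfies $C_3$.

\paragraph{Step 4: finishing from $C_3$.}
Let $M$ satisfy $C_3$. Take the north fold if the entries lie in $\{z_{SN},z_{WS}\}$, and the south fold otherwise. Each of the two entries is an apex of $M'$. The core of $M'$ is connected and avoids $I(L)$, so $L$ is $c$-good by (R2).

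Slice $M'$ by Lemma~\ref{lem:slice}. By part (d), the interior of each resulting wing is avoided by a path in $K(M')$ that contains both apexes of $M'$. So all these wings are $c$-good by (R2).

\paragraph{Collecting the factors.}
We go through the steps in reverse order. In Step~4, the lens $M'$ is $2B^2c$-free by Lemma~\ref{lem:chain}, so $M$ is $2B^3c$-good by Lemma~\ref{lem:fold}. By Step~3 and Lemma~\ref{lem:split}, a lens that satisfies $C_2$ is $2B^4c$-good. In Step~2, the lens $M'$ is therefore $2B^5c$-free by Lemma~\ref{lem:wings}. So a lens that satisfies $C_1$ is $2B^6c$-good by Lemma~\ref{lem:fold}. Finally, Step~1 and Lemma~\ref{lem:split} show that $M_0$ is $2B^7c$-good. This proves Proposition~\ref{prop:width}.\qed

\subsection{Proof of Theorem~\ref{thm:main}}

We may assume that $n\geq4$. Put $c=(2B^7)^{16p+4}$, and let $h$ be the least integer with $B^h\geq cn$. Then $|P_h|<Bcn$.

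We add three points to $P_h$. Choose $x_0$ larger than all $x$-coordinates in $P_h$. Put $N^*=(x_0,\tau)$ and $S^*=(x_0,-\tau)$, where $\tau$ exceeds $|y(u)|$ for all $u\in P_h$ and is so large that $N^*$ is north and $S^*$ is south of $P_h$. Put $W^*=(-\tau',0)$, where $\tau'$ is so large that $W^*$ is west of $P_h$ and $P_h$ lies in the interior of the counterclockwise triangle $\Delta=W^*S^*N^*$. The set $P_h\cup\{W^*,S^*,N^*\}$ depends only on $n$ and $p$, and it has $2^{O(p)}n$ points.

Let $G$ be a planar graph with $n$ vertices and pathwidth at most $p$. By Theorem~\ref{thm:biedl}, it is a spanning subgraph of a triangulation $M$ of pathwidth at most $16p+3$. Choose any two adjacent vertices as poles. Then $M$ is a lens of width at most $16p+4$, so Proposition~\ref{prop:width} gives an anchored drawing of $M$ on $P_h$. Move the corners from infinity to $W^*$, $S^*$ and $N^*$. The faces with at least two interior vertices remain positive. The three faces with exactly one interior vertex are positive because $P_h$ lies inside $\Delta$.

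It remains to recall the standard argument that such a drawing is an embedding. Remove the left end face from the sphere, and extend the drawing linearly over the remaining faces. This gives a map from a closed disk to the plane that takes the boundary homeomorphically onto the boundary of $\Delta$. All faces are positive, so the number of faces that cover a generic point equals the winding number of the boundary around that point. This number is one inside $\Delta$ and zero outside.

Positivity also shows that the faces around any interior point of the disk cover a neighborhood of its image. So the map is open on the interior of the disk, and it sends this interior into the interior of $\Delta$. If two interior points had the same image, nearby generic points would be covered twice. Hence the map is injective, and it restricts to a straight-line embedding of $G$.\qed

\section{Conclusion}

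Planar graphs of pathwidth $p$ have $n$-universal point sets of size $2^{O(p)}n$. This is linear for every fixed $p$, and it is smaller than the general bound of~\cite{Gor26} whenever $p=o(\sqrt{\log n})$. We have not tried to optimize the constant in the exponent, and we claim no polynomial bound on the coordinates.

Pathwidth enters the proof only through Theorem~\ref{thm:biedl} and Proposition~\ref{prop:width}. The same sets $P_h$ give a linear bound for any class of triangulations that can be reduced to triangles by a bounded number of rounds of splitting, folding, slicing and passing to wings. Every round costs a constant factor, so the argument gives no linear bound for classes with unbounded branching, such as the planar graphs of bounded outerplanarity. It would be interesting to know whether these graphs also have universal point sets of linear size.

\end{document}
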